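\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CM}{\mathbb C}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\HM}{\mathbb H}
\newcommand{\EM}{\mathbb E}
\newcommand{\RC}{\mathcal R}
\newcommand{\VC}{\mathcal V}
\newcommand{\FC}{\mathcal F}
\newcommand{\HC}{\mathcal H}
\newcommand{\PC}{\mathcal P}
\newcommand{\OC}{\mathcal O}
\newcommand{\PG}{\mathfrak P}
\newcommand{\VG}{\mathfrak V}
\newcommand{\bt}{\mathbf t}
\newcommand{\db}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Nilp}{NilpConn}
\DeclareMathOperator{\Mod}{Mod}

\title{A short proof of the Levin--Racinet equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

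\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}

\subsubsection{From genus zero to genus one}
Multiple polylogarithms in one variable are the coefficients of a
horizontal section of the universal nilpotent connection on
$\mathbb P^1\setminus\{0,1,\infty\}$, studied in \cite{DelPi1}. Levin and
Racinet \cite{LR} found the elliptic counterpart of this connection. To a
family of elliptic curves $p\colon X\to S$ with unit section $e$, they attach
an explicit Hopf algebra with flat connection $\RC_S$ on $S$, and an explicit
flat connection $\PG_S$ on $X$. Their main theorem says that tensoring with
$\PG_S$ identifies $\RC_S$-modules with relatively nilpotent connections
having a simple pole along $e$. The connection was found independently, for
any number of marked points, by Calaque, Enriquez and Etingof \cite{CEE}. It
is now called the universal elliptic KZB connection.

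\subsubsection{Earlier proofs}
There are two things to prove: that the formulas define a flat and modular
connection, and that the resulting functor is an equivalence.

In \cite{LR}, periodicity, modularity and flatness are three separate
computations. The last one expands the whole curvature, and needs a heat
equation and an addition formula for Kronecker's function. The equivalence
rests on Atiyah's classification of bundles \cite{Atiyah} and a relative
version of it, a normal form for connections, a second curvature computation
(written out for one-dimensional bases), and a gluing argument.

Hain \cite{Hain} gives complete proofs of modularity and flatness along the
same lines, and identifies the connection with the local system of unipotent
fundamental groups. Combined with Deligne's canonical extension \cite{DelEq},
this is the shortest earlier route to the theorem known to us; see also
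\cite{Luo}. Fonseca and Matthes \cite{FM} construct the connection
algebraically, from bar complexes and canonical lifts of logarithmic forms on
the universal vector extension. They then recover the explicit formula by
computing a curvature. For recent work in higher genus, see \cite{DESZ}.

\subsection{What we do}

\subsubsection{}
We prove the theorem of Levin and Racinet, including the flatness and
modularity on which its statement depends, over a base of any dimension and
over the moduli stack. There are three steps.
\begin{enumerate}
\item Periodicity and modularity both come from a single identity between
scalar $1$-forms, equation \eqref{Omega}.
\item By periodicity, the curvature vanishes as soon as its residue does. The
residue takes two lines to compute.
\item The monodromy modulo terms of degree two shows that $\PG_S$ is, locally
on $S$, free on one generator. Morphisms out of $\PG_S$ then provide a global
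quasi-inverse.
\end{enumerate}
Neither the heat equation nor the addition formula is used. We also do without
the classification of bundles, normal forms, bar complexes, the existence of
canonical extensions and tannakian duality. The outside inputs are the
transformation law of the theta function and the correspondence between
holomorphic flat connections and local systems.

\subsubsection{Sources of the ideas}
Proving an identity by comparing poles and multipliers is the classical method
of elliptic function theory. It is familiar for elliptic Lax pairs
\cite{Krichever}, and Enriquez \cite{Enriquez} works with residues and
multipliers to construct flat connections on configuration spaces of a fixed
curve. Our residue identity is also known in substance: up to inner
derivations, the derivations in the KZB connection kill the commutator of the
generators \cite{Tsunogai,CEE,Hain}. What we have not found in the literature
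is that flatness in the modular direction follows from this identity alone.

The scalar forms of step (1) are closely related to the canonical lifts of
\cite{FM}. The first order monodromy argument of step (3) is standard, and is
used in \cite{CEE,Hain,Enriquez}. Universal objects and relative unipotent
fundamental groups are treated in general in \cite{Wildeshaus,Lazda,CDPS}.

\subsection{Plan of the article}
Section \ref{sec_curve} deals with the monodromy on one curve. In section
\ref{sec_univ} the modulus varies, and we carry out steps (1) and (2). The
main result, theorem \ref{thm_main}, is stated and proved in section
\ref{sec_rel}.

\subsection{Conventions and notations}

\subsubsection{}
The setting is complex analytic, as it is for the theorem in \cite{LR}. We put
$\lambda=2\pi i$. The upper half-plane is $\HM$, and $\EM\to\HM$ is the family
with fibres $X_\tau=\CM/(\ZM+\ZM\tau)$. The coordinate on $\CM$ is $\xi$.

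\subsubsection{Noncommutative series}
Let $R=\CM\langle\!\langle\bt,A\rangle\!\rangle$, with the coproduct for which
$\bt$ and $A$ are primitive. Its augmentation ideal is $I$. The series all of
whose words contain $A$ form an ideal $J$. Analytic statements about
$R$-valued functions are meant modulo each $I^N$. Accordingly, a bundle with
fibre $R$ is a projective system of vector bundles, and a morphism from it to
a vector bundle is one that factors through some finite level.

We write $x=\ad_\bt$. For a commutative power series
$f=\sum f_{kl}\alpha^k\beta^l$, we put, following \cite{LR},
\[
f\db{A,A}=\sum f_{kl}\,[x^kA,x^lA].
\]
Applying $x$ to this expression multiplies $f$ by $\alpha+\beta$. Exchanging
$\alpha$ and $\beta$ changes its sign.

\section{Monodromy on a single punctured elliptic curve}\label{sec_curve}

\subsection{Kronecker's function}

\subsubsection{Expansions}
Let $\theta(\xi;\tau)$ be Jacobi's odd theta function, whose zeros are simple
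and lie at the lattice points, and let $\dot\theta=\partial_\xi\theta$. We
regard
\[
F(\xi,\alpha;\tau)=
\frac{\dot\theta(0)\,\theta(\xi+\alpha)}{\theta(\xi)\,\theta(\alpha)}
\]
as a Laurent series in $\alpha$. Then $\alpha F$ is a power series with
constant term $1$, and its coefficients are holomorphic away from the lattice.
Since $\theta$ is odd,
$F=\xi^{-1}+\dot\theta(\alpha)/\theta(\alpha)+O(\xi)$. The derivative of
$\dot\theta/\theta$ is $-\wp-e_2$, where $\wp$ is the Weierstrass function and
$e_2$ depends on $\tau$ only. In terms of the even power series
$\wp_0(\alpha)=\wp(\alpha)-\alpha^{-2}$, we thus have, near $\xi=0$,
\begin{equation}\label{F_local}
F=\xi^{-1}+O(1),\qquad
\partial_\alpha F+\alpha^{-2}=-\wp_0(\alpha)-e_2+O(\xi).
\end{equation}

\subsubsection{Transformation law}
The group $\Gamma=\SL_2(\ZM)\ltimes\ZM^2$ acts on $\CM\times\HM$ by the maps
\[
\xi'=\frac{\xi+m\tau+n}{j},\qquad \tau'=\frac{a\tau+b}{j},\qquad
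\text{where } j=c\tau+d.
\]
Put $h=\lambda(c\xi'-m)$. The elliptic and modular transformation laws of $F$,
which come from those of $\theta$ \cite[\S3, Theorem]{Zagier}, combine into
\begin{equation}\label{F_law}
F(\xi',\alpha/j;\tau')=j\,e^{h\alpha}F(\xi,\alpha;\tau).
\end{equation}

\subsection{The connection and its monodromy}

\subsubsection{}
Fix $\tau$. Let $\PC_\tau$ be the bundle on $X_\tau$ whose sections are the
$R$-valued functions with $s(\xi+m\tau+n)=e^{-\lambda m\bt}s(\xi)$, and put
\[
K=xF(\xi,x;\tau)A.
\]
By \eqref{F_law}, $K(\xi+m\tau+n)=e^{-\lambda mx}K(\xi)$. Hence $d-K\,d\xi$,
with $K$ acting by left multiplication, is a connection on $\PC_\tau$.

Choose $y\in X_\tau\setminus e$ and a lift $\xi_0\in\CM$ of $y$. The lift
identifies the fibre of $\PC_\tau$ at $y$ with $R$, so that
$\pi=\pi_1(X_\tau\setminus e,y)$ acts on $R$ by monodromy.

\begin{prop}\label{prop_free}
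Let $W$ be a representation of $\pi$ having a filtration of length $N$ by
subrepresentations with trivial graded pieces. For each $w\in W$, there is
exactly one $\pi$-equivariant linear map $f\colon R\to W$ which vanishes on a
power of $I$ and sends $1$ to $w$. It vanishes on $I^N$.
\end{prop}

\begin{proof}
The group $\pi$ is generated by two loops $\ell_1,\ell_2$ whose lifts lead
from $\xi_0$ to $\xi_0+1$ and to $\xi_0+\tau$. The connection commutes with
right multiplications, so $\ell_i-1$ acts as left multiplication by some
$B_i\in R$.

Modulo $I^2$ we have $K\equiv A$, and the horizontal section equal to $1$ at
$\xi_0$ is $1+(\xi-\xi_0)A$. A value $r$ at $\xi_0+\tau$ represents the same
vector as $e^{\lambda\bt}r$ at $\xi_0$. Therefore
\[
B_1\equiv A,\qquad B_2\equiv\tau A+\lambda\bt\pmod{I^2}.
\]
These form a basis of $I/I^2$, so the words of length $k$ in $B_1,B_2$ form a
basis of $I^k/I^{k+1}$. In other words,
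$R=\CM\langle\!\langle B_1,B_2\rangle\!\rangle$. Equivariance and the
condition $f(1)=w$ now read
\[
f(B_{i_1}\cdots B_{i_k})=(\ell_{i_1}-1)\cdots(\ell_{i_k}-1)\,w\qquad(k\ge0).
\]
The right side is zero for $k\ge N$, so this defines $f$, and does so uniquely.
\end{proof}

\section{The flat connection over the upper half-plane}\label{sec_univ}

\subsection{The formulas}

\subsubsection{On the base}
As $\wp_0$ is even,
\[
\Psi(\alpha,\beta;\tau)=-\frac{\alpha\beta}{2\lambda}\cdot
\frac{\wp_0(\alpha)-\wp_0(\beta)}{\alpha+\beta}
\]
is a power series divisible by $\alpha\beta$. Let $\delta$ be the continuous
derivation of the algebra of $R$-valued functions which is $\partial_\tau$ on
scalar functions and satisfies
\[
\delta\bt=-A/\lambda,\qquad \delta A=\psi:=\Psi\db{A,A}.
\]
It preserves functions with values in $J$, or in $I^N$. We denote by $\RC$ the
trivial bundle on $\HM$ with fibre $R$ and connection
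$\nabla_\RC=d\tau\,\delta$. It is flat because $\HM$ has dimension one. Its
pullback to $\CM\times\HM$ is $d\xi\,\partial_\xi+d\tau\,\delta$, which we
still call $\nabla_\RC$.

\subsubsection{On the total space}
Consider the following series in $\alpha$, whose coefficients are scalar
$1$-forms on $\CM\times\HM$:
\[
\Omega(\alpha)=F\,d\xi+\frac1\lambda\,\partial_\alpha F\,d\tau,\qquad
\phi(\alpha)=\alpha\,\Omega(\alpha)+\frac{d\tau}{\lambda\alpha}.
\]
Since $F-\alpha^{-1}$ is a power series, so is $\phi$, and $\phi(0)=d\xi$. We
define
\[
\eta=\phi(x)A=K\,d\xi+L\,d\tau,\qquad \nabla_\PG=\nabla_\RC-\eta,
\]
where $\eta$ acts by left multiplication. This is the operator of
\cite[\S3]{LR}, where $-\eta$ is called $\nu$. By \eqref{F_local}, we have
near $\xi=0$
\begin{equation}\label{KL}
K=\frac{xA}{\xi}+O(1),\qquad L=L_0+O(\xi),\qquad
L_0=-\frac1\lambda\,x\bigl(\wp_0(x)+e_2\bigr)A.
\end{equation}

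\subsection{Periodicity and modularity}

\subsubsection{}
To an element of $\Gamma$ we attach, as in \cite{LR},
\[
\bt'=\bt/j,\qquad A'=jA+\lambda c\,\bt,\qquad g=e^{h\bt}.
\]
A prime on any expression means that $\xi,\tau,\bt,A$ are replaced by
$\xi',\tau',\bt',A'$. Differentiating the definitions gives
\begin{equation}\label{diffs}
dj=c\,d\tau,\qquad j^2d\tau'=d\tau,\qquad
j\,d\xi'=d\xi-\frac h\lambda\,d\tau,\qquad dh=\lambda c\,d\xi'.
\end{equation}

Suppose a second element, with data $j_1,c_1,h_1$ at $(\xi',\tau')$, is
applied after the first. The composite has factor $jj_1$. By \eqref{diffs} and
the chain rule, its other data are $cj_1+c_1/j$ and $h+h_1/j$. So the
substitutions of $\bt$ and $A$ compose, and the factors $g$ multiply.

Thus $\SL_2(\ZM)$ acts on the bundle $\RC$, the invariant sections being those
with $r'=r$. Likewise $\Gamma$ acts on the trivial bundle with fibre $R$ on
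$\CM\times\HM$, the invariant sections being those with $s'=gs$. The quotient
of the latter bundle by $\ZM^2$ is an $\SL_2(\ZM)$-equivariant bundle $\PG$ on
$\EM$, on which $\RC$ acts equivariantly by right multiplication.

\begin{prop}\label{prop_equiv}
For every element of $\Gamma$, we have $\nabla_\RC'=\nabla_\RC$ and
$\nabla_\PG'=g\,\nabla_\PG\,g^{-1}$.
\end{prop}

\begin{proof}
The homogeneity of $\wp$ gives
$\Psi(\alpha/j,\beta/j;\tau')=j\Psi(\alpha,\beta;\tau)$. Since $\alpha\beta$
divides $\Psi$ and $xA'=jxA$, it follows that $\psi'=j^3\psi$. Hence
\[
\delta\bt'=-\frac{A}{\lambda j}-\frac{c\,\bt}{j^2}=-\frac{A'}{\lambda j^2},
\qquad
\delta A'=cA+j\psi-cA=\frac{\psi'}{j^2}.
\]
As $d\tau'=d\tau/j^2$, the derivations $\nabla_\RC$ and $\nabla_\RC'$ agree on
$\bt'$ and $A'$. Both are $d$ on scalar functions, so they are equal.

It remains to show that $\eta'=g\eta g^{-1}+\nabla_\RC(g)g^{-1}$. From
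\eqref{F_law}, its derivative in $\alpha$, and \eqref{diffs}, we get
\begin{equation}\label{Omega}
\Omega'(\alpha/j)=e^{h\alpha}\Bigl(F\,\bigl(d\xi-\tfrac h\lambda d\tau\bigr)
+\tfrac1\lambda\bigl(\partial_\alpha F+hF\bigr)d\tau\Bigr)
=e^{h\alpha}\,\Omega(\alpha).
\end{equation}
Equivalently,
$j\phi'(\alpha/j)=e^{h\alpha}\phi(\alpha)
-\frac{e^{h\alpha}-1}{\lambda\alpha}\,d\tau$.
Using $x\bt=0$ and $\lambda c\,\phi'(0)=dh$, we obtain
\[
\eta'=\phi'(x/j)(jA+\lambda c\,\bt)
=e^{hx}\eta-\frac{e^{hx}-1}{\lambda x}A\,d\tau+\bt\,dh.
\]
The first term is $g\eta g^{-1}$. The other two add up to
$\nabla_\RC(g)g^{-1}$, by the usual formula
$D(e^u)e^{-u}=\frac{e^{\ad_u}-1}{\ad_u}Du$ for a derivation $D$, applied to
$u=h\bt$ and $\nabla_\RC u=\bt\,dh-hA\,d\tau/\lambda$.
\end{proof}

So $\nabla_\PG$ is an equivariant connection on $\PG$, whose restriction to
$X_\tau$ is $\PC_\tau$. It is holomorphic away from $e$, and \eqref{KL} shows
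that its pole along $e$ is logarithmic.

\subsection{Flatness}

\begin{prop}\label{prop_flat}
The curvature of $\nabla_\PG$ is zero.
\end{prop}

\begin{proof}
The curvature is left multiplication by $C\,d\xi\wedge d\tau$, where
\[
C=[\partial_\xi-K,\ \delta-L]=\delta K-\partial_\xi L+[K,L].
\]
This function has values in $J$. Proposition \ref{prop_equiv}, applied to
$\ZM^2$, gives
\begin{equation}\label{C_per}
C(\xi+1)=C(\xi),\qquad C(\xi+\tau)=e^{-\lambda x}C(\xi).
\end{equation}
By \eqref{KL}, $C$ has at most a simple pole at $\xi=0$, with residue
$\delta(xA)-[L_0,xA]$. This residue is zero, because $[\delta\bt,A]=0$ and so
\begin{align*}
\delta(xA)=x\psi
&=-\frac{\alpha\beta}{2\lambda}\bigl(\wp_0(\alpha)-\wp_0(\beta)\bigr)\db{A,A}\\
&=-\frac1\lambda\,[x\wp_0(x)A,\ xA]=[L_0,xA].
\end{align*}

Fix $\tau$. By \eqref{C_per}, $C$ is now entire and has a Fourier expansion
$\sum_k C_ke^{\lambda k\xi}$, with $C_k\in J$ and
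\[
(e^{\lambda k\tau}-e^{-\lambda x})\,C_k=0.
\]
For $k\neq0$ we have $e^{\lambda k\tau}\ne1$, so this operator is invertible
and $C_k=0$. For $k=0$ it is $x$ times an invertible operator, so $xC_0=0$.

Finally, $x$ is injective on $J$. Indeed, let $u\in J$ be homogeneous and
nonzero, and pick a word $w$ of $u$ with the longest initial run of $\bt$'s.
Then $\bt w$ occurs in $\bt u$. It does not occur in $u\bt$, since every word
of $u$ contains $A$. Hence $C_0=0$ as well.
\end{proof}

\section{The equivalence for families}\label{sec_rel}

Let $p\colon X\to S$ be a smooth family of elliptic curves with unit section
$e$. The base $S$ is a complex manifold of any dimension, which we may assume
connected. For $U\subset S$ open, we write $X_U=p^{-1}(U)$.

\subsection{Generalities}

\begin{defi}
We write $\Conn(S)$ for the category of vector bundles with flat connection on
$S$. An object of $\Nilp(X/S;e)$ is a vector bundle on $X$ with a flat
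connection, holomorphic except for a simple pole along $e$, which has a finite
filtration by horizontal subbundles whose graded pieces are pullbacks of
objects of $\Conn(S)$. In both categories the morphisms are the horizontal
bundle maps.
\end{defi}

One may read ``simple pole'' as referring to $\Omega^1_X(\log e)$ or to
$\Omega^1_X(e)$. The proof below applies to both readings.

\subsubsection{The algebra and the torsor}
Locally on $S$, a symplectic basis of $R^1p_*\ZM$ presents $X$ as a pullback
of $\EM$, and two bases differ by an element of $\SL_2(\ZM)$. By propositions
\ref{prop_equiv} and \ref{prop_flat}, the pullbacks of $\RC$ and $\PG$
therefore define flat connections $\RC_S$ on $S$ and $\PG_S$ on $X$, the
latter with a logarithmic pole along $e$.

Since $\delta\bt$, $\delta A$, $\bt'$ and $A'$ are primitive, $\RC_S$ is a
Hopf algebra with horizontal structure maps. The Leibniz rule
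$\nabla_\PG(sr)=\nabla_\PG(s)\,r+s\,\nabla_\RC(r)$ says that the right action
of $p^*\RC_S$ on $\PG_S$ is horizontal.

\subsubsection{The functor}
Let $\Mod(\RC_S)$ be the category of modules in $\Conn(S)$ over the
pro-algebra $\RC_S$. Its objects are the $\VC\in\Conn(S)$ with a horizontal
left action of $\RC_S$ in which some $I^N$ acts by zero. Put
\[
\FC_S(\VC)=\PG_S\otimes_{p^*\RC_S}p^*\VC .
\]
This is a flat connection, being a tensor product of flat ones. Locally on
$S$, its sections are the $\VC$-valued functions with
$s(\xi+m\tau+n)=e^{-\lambda m\bt}s(\xi)$, and its connection is
$p^*\nabla_\VC-\eta$. As $\eta$ is primitive and the factors $g$ are
group-like, $\FC_S$ is a tensor functor.

If $I$ acts by zero on $\VC$, then $\FC_S(\VC)=p^*\VC$. In general, the
$I^k\VC$ are images of horizontal maps, hence horizontal subbundles, and $I$
acts by zero on their successive quotients. So $\FC_S(\VC)$ belongs to
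$\Nilp(X/S;e)$. This holds in particular for the finite levels
$\FC_S(\RC_S/I^N)$ of $\PG_S$.

\subsection{The main statement}

\begin{thm}[Levin--Racinet]\label{thm_main}
For every smooth family of elliptic curves $X\to S$, the tensor functor
\[
\FC_S\colon\Mod(\RC_S)\longrightarrow\Nilp(X/S;e)
\]
is an equivalence.
\end{thm}

The proof will produce a quasi-inverse $\HC_S$ without any choice: the
horizontal sections of $\HC_S(\VG)$ over $U$ are the horizontal morphisms
$\PG_S\to\VG$ over $X_U$.

\subsubsection{Tannakian reformulation}
Composing $\HC_S$ with the forgetful functor gives a tensor functor
$\omega_S\colon\Nilp(X/S;e)\to\Conn(S)$ with $\omega_Sp^*\simeq\mathrm{id}$.
In the language of \cite[\S4]{LR}, the theorem says that $\RC_S$ is the
relative fundamental Hopf algebra at the fibre functor $\omega_S$, and that
$\PG_S$ is the fundamental torsor. When $S$ is a point, it classifies the
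nilpotent connections on one curve.

\subsubsection{Moduli stacks}
The functors $\FC_S$ and $\HC_S$, and the two natural isomorphisms of
\ref{sss_end}, are compatible with isomorphisms of families. For $\EM\to\HM$,
they therefore pass to objects equivariant under $\SL_2(\ZM)$ or a subgroup.
This gives the theorem for the universal curve over $\mathcal M_{1,1}$, and
over any modular curve regarded as a stack.

\subsection{Proof of theorem \ref{thm_main}}

\begin{lemma}\label{lem_ext}
A horizontal morphism over $X\setminus e$ between two objects of
$\Nilp(X/S;e)$ extends uniquely to $X$.
\end{lemma}

\begin{proof}
The morphism is a horizontal section $s$ of the internal Hom, which is again
an object of $\Nilp(X/S;e)$. Near a point of $e$, take frames of the graded
pieces which are pulled back from $S$, and lift them to a frame. The
coordinates of $s$, suitably ordered, satisfy
\[
\xi\,\partial_\xi s_k=\sum_{l<k}a_{kl}\,s_l
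\]
with holomorphic $a_{kl}$. If the $s_l$ with $l<k$ are holomorphic, then so is
$\xi\partial_\xi s_k$, and the Laurent series of $s_k$ in $\xi$ has no
negative term. The lemma follows by induction.
\end{proof}

Fix an object $\VG$ of $\Nilp(X/S;e)$, with a filtration of length $N$. Let
$H(U)$ be the space of horizontal morphisms $\PG_S\to\VG$ over $X_U$.

\begin{lemma}\label{lem_eval}
Let $U\subset S$ be a coordinate ball. Present $X_U$ as a pullback of $\EM$,
and choose a point $y\in X_U\setminus e$ with a lift $\xi_0$, so that the
fibre of $\PG_S$ at $y$ is $R$. Then
\[
H(U)\longrightarrow\VG_y,\qquad f\longmapsto f_y(1)
\]
is bijective, and every $f\in H(U)$ vanishes on $\PG_SI^N$.
\end{lemma}

\begin{proof}
Writing $\xi=u+v\tau$ with $u,v$ real shows that $X_U\setminus e$ is
homeomorphic to the product of $U$ and a punctured torus. Its fundamental
group is thus the group $\pi$ of the punctured fibre through $y$. By
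flatness, horizontal morphisms over $X_U\setminus e$ are the same as
$\pi$-equivariant maps $R\to\VG_y$ vanishing on a power of $I$. By lemma
\ref{lem_ext}, they all extend to $X_U$. The group $\pi$ acts trivially on the
graded pieces of $\VG_y$, since these come from $S$. We conclude by
proposition \ref{prop_free}.
\end{proof}

\subsubsection{The quasi-inverse}
By lemma \ref{lem_eval}, $H$ is the sheaf of horizontal morphisms from
$\PG_S/\PG_SI^N$ to $\VG$. Its restriction map from a ball to a smaller ball
is bijective, as one sees by taking $y$ above the smaller one. So $H$ is a
local system of finite rank, and
\[
\HC_S(\VG)=\OC_S\otimes_\CM H
\]
is an object of $\Conn(S)$, functorial in $\VG$. Local horizontal sections $r$
of $\RC_S$ act on $H$ by $(rf)(s)=f(sr)$. As $\RC_S/I^N$ is flat, this action
extends $\OC_S$-linearly and makes $\HC_S(\VG)$ an object of $\Mod(\RC_S)$.

\subsubsection{Conclusion}\label{sss_end}
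There are natural morphisms, in $\Nilp(X/S;e)$ and in $\Mod(\RC_S)$
respectively,
\begin{align*}
\FC_S\HC_S(\VG)&\longrightarrow\VG, & s\otimes f&\longmapsto f(s),\\
\VC&\longrightarrow\HC_S\FC_S(\VC), & v&\longmapsto(s\mapsto s\otimes v),
\end{align*}
where $f$ and $v$ denote local horizontal sections.

On the fibre at a point $y\notin e$, the first one is the bijection of lemma
\ref{lem_eval}. It is therefore invertible on $X\setminus e$. The inverse
extends to $X$ by lemma \ref{lem_ext}, and remains an inverse by continuity.

For the second one, take horizontal sections over a ball $U$ and compose with
the bijection of lemma \ref{lem_eval}. The result is the evaluation
$v\mapsto v(p(y))$, with values in $\FC_S(\VC)_y=\VC_{p(y)}$. This is
bijective because $\VC$ is flat and $U$ is a ball.

Both morphisms are thus isomorphisms, and the theorem is proved. \qed

\end{document}
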